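\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Strichartz inequality for the wave equation]{Stability of the Strichartz inequality for the wave equation: explicit constants and the existence of minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the variational problem
\[
\inf_{\varphi\in \dot H^{1/2}(\bbr^d)\backslash\mathcal{Z}}\frac{\|\varphi\|^2_{\dot H^{1/2}(\bbr^d)}-C_d^{-1}\|e^{it\sqrt{-\Delta}}\varphi\|^2_{L^{q}(\bbr^{1+d})}}{\dist_{\dot H^{1/2}}^2(\varphi, \mathcal{Z})}=:c_{BE},
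\]
where $d\in\{2,3\}$, $q=\frac{2(d+1)}{d-1}$, and $C_d$ and $\mathcal Z$ are the optimal constant and the set of extremal functions of the conformal Strichartz inequality, both found by Foschi. Negro, and Gon\c{c}alves and Negro, showed by compactness that $c_{BE}>0$. We prove that this problem has a minimizer, and we determine its value up to a factor of two:
\[
\tfrac{13}{60}\leq c_{BE}<\tfrac25\quad\text{for }d=2,\qquad \tfrac16\leq c_{BE}<\tfrac13\quad\text{for }d=3.
\]
The result for $d=3$ also holds for real solutions of the wave equation. The lower bounds come from a monotonicity formula for tensor powers of the data. The same formula gives a stability inequality for the one-dimensional Schr\"odinger equation, valid for all complex data, whose constant is within a factor of three of the optimal one.

\vspace{3mm}\noindent{\bf Keywords:} Strichartz inequality; Wave equation; Bianchi-Egnell type stability; Explicit constants; Existence of minimizers.

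\vspace{3mm}\noindent{\bf AMS} Subject Classification 2020: 35A23; 35L05; 42B10; 49J40.
\end{abstract}

\maketitle

\section{Introduction}
Let $\dot H^{1/2}(\bbr^d)$, $d\geq2$, be the homogeneous Sobolev space of complex-valued functions with the norm
\[
\|\varphi\|_{\dot H^{1/2}(\bbr^d)}=\|(-\Delta)^{\frac14}\varphi\|_{L^2(\bbr^d)},
\]
and let $S\varphi(t,x)=(e^{it\sqrt{-\Delta}}\varphi)(x)$ be the half-wave with data $\varphi$. The conformal Strichartz inequality, proved in \cite{S1977}, reads
\begin{equation}\label{str}
\|S\varphi\|_{L^q(\bbr^{1+d})}^2\leq C_d\|\varphi\|^2_{\dot H^{1/2}(\bbr^d)},\qquad q=\frac{2(d+1)}{d-1}.
\end{equation}
We always take $C_d$ to be the optimal constant.

\vskip0.12in

Inequality \eqref{str} is the $L^2$ Fourier extension estimate for the light cone, and it is a basic tool in the theory of nonlinear wave equations. Ramos \cite{R2012} obtained a profile decomposition for it and deduced that extremal functions exist in every dimension. For $d\in\{2,3\}$, where $q$ is an even integer, Foschi \cite{F2007} proved that $C_d=(2\pi)^{-\frac2q}$ and that the set of extremal functions is
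\[
\mathcal Z=\Big\{\varphi\ \Big|\ \widehat\varphi(\xi)=c|\xi|^{-1}e^{-a|\xi|+b\cdot\xi},\ a,c\in\bbc,\ b\in\bbc^d,\ |\re b|<\re a\Big\}.
\]
For the Schr\"odinger equation in dimensions one and two the extremal functions are the Gaussians (cf. \cite{F2007,HZ2006}).

\vskip0.12in

Once the extremal functions are known, one asks whether the deficit in the inequality controls the distance to them. For the Sobolev inequality this question was raised by Brezis and Lieb \cite{BL1985} and answered by Bianchi and Egnell \cite{BE1991}. For \eqref{str} the answer is due to Negro \cite{N2023}, who treated real waves in $\bbr^{1+3}$, and to Gon\c{c}alves and Negro \cite{GN2022}.

\begin{theorem}[\cite{GN2022,N2023}]\label{thmN}
Let $d\in\{2,3\}$. Then
\[
\dist^2_{\dot H^{1/2}}(\varphi,\mathcal Z)\lesssim\|\varphi\|^2_{\dot H^{1/2}(\bbr^d)}-C_d^{-1}\|S\varphi\|^2_{L^q(\bbr^{1+d})}
\]
for all $\varphi\in\dot H^{1/2}(\bbr^d)$.
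\end{theorem}

The best constant in Theorem~\ref{thmN} is the value of the variational problem
\begin{equation}\label{var}
c_{BE}:=\inf_{\varphi\in \dot H^{1/2}(\bbr^d)\backslash\mathcal{Z}}\frac{\|\varphi\|^2_{\dot H^{1/2}(\bbr^d)}-C_d^{-1}\|S\varphi\|^2_{L^{q}(\bbr^{1+d})}}{\dist_{\dot H^{1/2}}^2(\varphi, \mathcal{Z})}.
\end{equation}
The proofs in \cite{GN2022,N2023} pass from a neighborhood of $\mathcal Z$ to the whole space by contradiction. They therefore leave two questions open.
\begin{enumerate}
\item[$(Q_1)$]\quad Can one give an explicit positive lower bound for $c_{BE}$?
\item[$(Q_2)$]\quad Is $c_{BE}$ attained?
\end{enumerate}
For the Sobolev inequality, $(Q_1)$ was settled by Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL2025}, and $(Q_2)$ by K\"onig \cite{K2023}. In Fourier restriction theory, Di and Yan \cite{DY2025} have studied $(Q_2)$ for the paraboloid and for the two-dimensional sphere. Very recently Gon\c{c}alves, Negro and Oliveira e Silva \cite{GNO2026} obtained explicit stability constants for the Schr\"odinger equation. Their argument relies on heat-flow monotonicity, and it controls the distance to the Gaussians only for nonnegative data. To our knowledge, neither question has been answered for the wave equation.

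\vskip0.12in

Our main result answers both.

\begin{theorem}\label{thmmain}
Let $d\in\{2,3\}$.
\begin{enumerate}
\item[$(i)$] We have $\frac{13}{60}\leq c_{BE}<\frac25$ for $d=2$, and $\frac16\leq c_{BE}<\frac13$ for $d=3$.
\item[$(ii)$] The variational problem \eqref{var} has a minimizer. More precisely, every minimizing sequence of unit norm has a subsequence which, after space-time translations, dilations and Lorentz transformations, converges in $\dot H^{1/2}(\bbr^d)$ to a minimizer.
\end{enumerate}
\end{theorem}

In the original setting of \cite{N2023} this has the following consequence.

\begin{corollary}\label{cor}
Let $v$ solve $\partial_t^2v=\Delta v$ in $\bbr^{1+3}$ with real data $\mathbf v=(v_0,v_1)\in\dot H^{1/2}\times\dot H^{-1/2}$, and let $\mathcal Z_{\bbr}=\{(\re\varphi,-\sqrt{-\Delta}\im\varphi)\mid\varphi\in\mathcal Z\}$. Then
\[
\|\mathbf v\|^2_{\dot H^{1/2}\times\dot H^{-1/2}}-\Big(\frac{16\pi}{3}\Big)^{\frac12}\|v\|^2_{L^4(\bbr^{1+3})}\geq\frac16\dist^2(\mathbf v,\mathcal Z_{\bbr}).
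\]
The largest constant that can replace $\frac16$ is smaller than $\frac13$, and it is attained by some $\mathbf v\notin\mathcal Z_{\bbr}$.
\end{corollary}

Let us describe the proof of the lower bounds, which uses neither compactness nor an expansion near $\mathcal Z$. In spinor coordinates on the cone, the Strichartz norm is the norm of a rotational average of a tensor power of the data. This is an analogue of a formula of Hundertmark and Zharnitsky \cite{HZ2006} for the Schr\"odinger equation. We consider the squared norms $\Lambda_k$ of these averages for \emph{all} tensor powers $k$, and we show that
\[
k\longmapsto\Big(1+\frac{q}{2k}\Big)\Big(1-\frac{\Lambda_{k+1}}{\Lambda_k}\Big)
\]
is nonincreasing for data of unit norm. The first terms of this sequence measure the deficit, and its limit is exactly the squared distance to $\mathcal Z$. Induction on the number of variables, with a sequence of spectral gaps whose product converges, is an idea familiar from Kac's master equation (cf. \cite{CCL2003}). Here it is combined with a positivity property of product states. This lets us run the induction on the ratios $\Lambda_{k+1}/\Lambda_k$, which remain informative when $\Lambda_k$ is exponentially small.

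For $(Q_2)$ we follow K\"onig \cite{K2023} and compare $c_{BE}$ with a spectral gap constant and a two-peak constant. The first one, $\frac{2}{d+3}$, is the smaller, and the usual third order term is not available to get below it because this term averages to zero in time. We use the fourth order term, together with a second order correction of the test function as in \cite{Fr2022,K2024}. The correction is needed here: without it our fourth order coefficient has the wrong sign. We do not determine the exact value of $c_{BE}$ or the shape of the minimizers.

\vskip0.12in

The monotonicity formula also applies to the Schr\"odinger equation on the line. Let $\mathcal G=\{ce^{-ax^2+bx}\mid a,b,c\in\bbc,\ \re a>0\}$. In the appendix we prove the following.

\begin{theorem}\label{thmS}
For every complex-valued $\psi\in L^2(\bbr)$,
\[
\|\psi\|^2_{L^2(\bbr)}-3^{\frac16}\|e^{it\partial_x^2/2}\psi\|^2_{L^6(\bbr^{1+1})}\geq\frac{2}{27}\dist^2_{L^2}(\psi,\mathcal G).
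\]
\end{theorem}

In \cite{GNO2026} this inequality is proved for $\psi\geq0$ with the constant $\frac{2}{8957979}$. No constant larger than the spectral gap $\frac29$ is possible (cf. \cite{DY2025,GNO2026}). For more background on sharp Strichartz inequalities, see the survey \cite{NOT2023}.

\vskip0.12in

\noindent{\bf\large Notations.} Outside the appendix, $d\in\{2,3\}$ and
\[
\nu=\frac{d-1}{2},\qquad m=\frac q2=1+\frac1\nu,\qquad\lambda_*=\frac{2}{d+3}=\frac1{\nu+2}.
\]
Thus $m=3$ for $d=2$ and $m=2$ for $d=3$. We write $A\lesssim B$ if $A\leq CB$, and $A\doteq B$ if $A=CB$, where $C\in(0,\infty)$ may depend on $d$ and on the number $k$ of tensor factors, but not on the functions involved.

\section{Preliminaries}
Let $\bbf=\bbr$ for $d=2$ and $\bbf=\bbc$ for $d=3$, so that $\dim_\bbr\bbf=2\nu$. Let $\mathcal V$ be the space of Hermitian $2\times2$ matrices over $\bbf$, and let $\Omega\subset\mathcal V$ be the cone of positive definite ones. We identify $(\tau,\xi)\in\bbr^{1+d}$ with
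\[
\Xi=\begin{pmatrix}\tau+\xi_1&\xi_2+i\xi_3\\ \xi_2-i\xi_3&\tau-\xi_1\end{pmatrix}\in\mathcal V\qquad(\xi_3=0\text{ for }d=2),
\]
and $(t,x)$ with the matrix $X\in\mathcal V$ such that $\tr(X\Xi)=t\tau+x\cdot\xi$. Let $G_k$ be the unitary group of $\bbf^k$, that is, $O(k)$ or $U(k)$.

The map $z\mapsto zz^*$ sends $\bbf^2$ onto the cone $\tau=|\xi|$, and its fibers are the orbits of the unimodular scalars $G_1$. By rotation invariance and homogeneity, it sends the Lebesgue measure to a multiple of $|\xi|^{-1}d\xi$. Hence, with a suitable constant, the transformation
\begin{equation}\label{spin}
f(z)\doteq|\xi|\widehat\varphi(\xi),\qquad zz^*=(|\xi|,\xi),
\end{equation}
is a unitary map from $\dot H^{1/2}(\bbr^d)$ onto the space $\mathcal H$ of complex-valued $G_1$-invariant functions in $L^2(\bbf^2)$. From now on $\|\cdot\|$ denotes the $L^2$ norm. Under \eqref{spin},
\[
S\varphi(t,x)\doteq\int_{\bbf^2}f(z)e^{iz^*Xz}dz,
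\]
and $\mathcal Z$ becomes the set of Gaussians
\[
\mathcal Y=\{ce^{-z^*Az}\mid c\in\bbc,\ A\in\Omega+i\mathcal V\}.
\]
Translations, dilations and Lorentz transformations become the unitary maps
\begin{equation}\label{sym}
f\longmapsto|\det B|^{\nu}e^{iz^*Xz}f(Bz),\qquad B\in GL_2(\bbf),\ X\in\mathcal V,
\end{equation}
which we call symmetries. They preserve $\mathcal Y$ and the Strichartz norm. Let $\mathcal Y_1$ be the set of unit vectors of $\mathcal Y$, and let $g_0\in\mathcal Y_1$ be the positive multiple of $e^{-|z|^2/2}$. Every element of $\mathcal Y_1$ is sent to a multiple of $g_0$ by some symmetry. We put
\[
\mathbb M(f)=\sup_{g\in\mathcal Y_1}|\langle f,g\rangle|^2.
\]

\begin{lemma}\label{lemY}
Every sequence in $\mathcal Y_1$ has a subsequence that converges either strongly to an element of $\mathcal Y_1$ or weakly to $0$. For $f\in\mathcal H\backslash\{0\}$, the supremum $\mathbb M(f)$ is positive and attained, and
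\begin{equation}\label{dist}
\dist^2(f,\mathcal Y)=\|f\|^2-\mathbb M(f).
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $f\in\mathcal H$ is orthogonal to $\mathcal Y$. Then the image of the finite measure $fe^{-|z|^2}dz$ under $z\mapsto zz^*$ has zero Fourier transform. As $f$ is constant on the fibers, $f=0$. Thus $\mathcal Y$ spans a dense subspace of $\mathcal H$, and $\mathbb M(f)>0$ for $f\neq0$.

Let $g_A\in\mathcal Y_1$ be the positive multiple of $e^{-z^*Az}$. The Cayley transform $W=(A-I)(A+I)^{-1}$ is a homeomorphism from $\Omega+i\mathcal V$ onto the open unit ball of $\mathcal V+i\mathcal V$ for the operator norm. A Gaussian integral gives
\begin{equation}\label{proper}
|\langle g_A,g_I\rangle|^2=\bigg(\frac{4\det(A+A^*)}{|\det(A+I)|^2}\bigg)^{\nu}=\det(I-W^*W)^\nu\leq(1-\|W\|_{op}^2)^\nu.
\end{equation}
So $\langle g_{A_n},g_I\rangle\to0$ whenever $A_n$ leaves every compact subset of $\Omega+i\mathcal V$. By \eqref{sym} the same holds with $g_I$ replaced by any element of $\mathcal Y$, and by density $g_{A_n}\rightharpoonup0$. This proves the first assertion, which implies that $\mathbb M(f)$ is attained. Finally, \eqref{dist} follows by minimizing $\|f-cg\|^2$ over $c\in\bbc$.
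\end{proof}

We regard $f^{\otimes k}(Z)=f(z_1)\cdots f(z_k)$ as a function of the matrix $Z=(z_1,\dots,z_k)\in\bbf^{2\times k}$. The group $G_k$ acts by $Z\mapsto ZU$. Let $P_k$ be the average over this action, which is the orthogonal projection of $L^2(\bbf^{2\times k})$ onto the $G_k$-invariant functions, and put
\[
\Lambda_k(f)=\|P_kf^{\otimes k}\|^2.
\]
For $g\in\mathcal Y$ the function $g^{\otimes k}$ depends only on $ZZ^*$, so it is $G_k$-invariant. Consequently
\begin{equation}\label{between}
\mathbb M(f)^k\leq\Lambda_k(f)\leq\|f\|^{2k}.
\end{equation}
The next lemma shows that both the Strichartz norm and the distance to $\mathcal Y$ can be read from the sequence $\Lambda_k(f)$. The identity \eqref{berg} in its proof is the Paley-Wiener formula for weighted Bergman spaces (cf. \cite[Chapter~XIII]{FK1994}). It plays the same role as the coherent state resolution in the quantum de Finetti theorem (cf. \cite{CKMR2007}).

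\begin{lemma}\label{lemL}
Let $\varphi$ and $f$ be related by \eqref{spin}. Then
\[
C_d^{-1}\|S\varphi\|^2_{L^q(\bbr^{1+d})}=\Lambda_m(f)^{\frac1m}\qquad\text{and}\qquad\lim_{k\to\infty}\Lambda_k(f)^{\frac1k}=\mathbb M(f).
\]
\end{lemma}
\begin{proof}
Let $k\geq2$. The orbits of $G_k$ are the level sets of $Z\mapsto ZZ^*$, and $ZZ^*\in\Omega$ for almost every $Z$. Hence $P_kf^{\otimes k}(Z)=\phi_k(ZZ^*)$ for a function $\phi_k$ on $\Omega$. The group $GL_2(\bbf)$ acts transitively on $\Omega$ by $\Xi\mapsto B\Xi B^*$. This map has Jacobian $|\det B|^{d+1}=|\det B|^{2\nu m}$, whereas $Z\mapsto BZ$ has Jacobian $|\det B|^{2\nu k}$. By the uniqueness of the invariant measure on $\Omega$, the image of $dZ$ under $Z\mapsto ZZ^*$ is a multiple of $(\det\Xi)^{\nu(k-m)}d\Xi$. Thus
\begin{equation}\label{Lk}
\Lambda_k(f)\doteq\int_\Omega|\phi_k(\Xi)|^2(\det\Xi)^{\nu(k-m)}d\Xi.
\end{equation}
For $X\in\mathcal V$ and $Y\in\Omega$, let $\Phi(X,Y)=\int_{\bbf^2}f(z)e^{iz^*Xz-z^*Yz}dz$. Since $\sum_jz_j^*Xz_j=\tr(XZZ^*)$ is $G_k$-invariant,
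\[
\Phi(X,Y)^k\doteq\int_\Omega\phi_k(\Xi)e^{i\tr(X\Xi)-\tr(Y\Xi)}(\det\Xi)^{\nu(k-m)}d\Xi.
\]
The integral converges absolutely, and Plancherel's theorem gives
\begin{equation}\label{planch}
\int_{\mathcal V}|\Phi(X,Y)|^{2k}dX\doteq\int_\Omega|\phi_k(\Xi)|^2e^{-2\tr(Y\Xi)}(\det\Xi)^{2\nu(k-m)}d\Xi.
\end{equation}
If $f\in L^1\cap\mathcal H$, we may also take $Y=0$. For $k=m$ we then obtain $\|S\varphi\|_{L^q}^q\doteq\Lambda_m(f)$, and this extends to $\mathcal H$ by density. By \eqref{between}, the supremum of $\Lambda_m$ over the unit sphere of $\mathcal H$ equals $1$. This fixes the constant and proves the first formula.

Next, $\|e^{-z^*(Y+iX)z}\|^2\doteq(\det Y)^{-\nu}$, so that
\[
Q_f(X,Y):=|\langle f,g_{Y+iX}\rangle|^2\doteq(\det Y)^\nu|\Phi(X,Y)|^2.
\]
Let $d\mu=(\det Y)^{-2\nu m}dXdY$ on $\mathcal V\times\Omega$, and let $k\geq2m$. The substitution $Y=\Xi^{-\frac12}Y'\Xi^{-\frac12}$ shows that
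\[
\int_\Omega e^{-2\tr(Y\Xi)}(\det Y)^{\nu(k-2m)}dY\doteq(\det\Xi)^{-\nu(k-m)}.
\]
Together with \eqref{Lk} and \eqref{planch}, this yields
\begin{equation}\label{berg}
\int Q_f^k\,d\mu\doteq\Lambda_k(f).
\end{equation}
We eliminate the constant by taking $f=g_0$, for which $\Lambda_k=1$, and get
\[
\Lambda_k(f)^{\frac1k}=\frac{\|Q_f\|_{L^k(\mu)}}{\|Q_{g_0}\|_{L^k(\mu)}}.
\]
The functions $Q_f$ and $Q_{g_0}$ are bounded and continuous, and they belong to $L^{2m}(\mu)$ by \eqref{berg}. Their $L^k(\mu)$ norms therefore converge to their suprema, which are $\mathbb M(f)$ and $1$.
\end{proof}

By \eqref{dist} and Lemma~\ref{lemL}, the variational problem \eqref{var} becomes
\begin{equation}\label{var2}
c_{BE}=\inf_{f\in\mathcal H\backslash\mathcal Y}\mathcal E(f),\qquad\mathcal E(f)=\frac{\|f\|^2-\Lambda_m(f)^{\frac1m}}{\|f\|^2-\mathbb M(f)}.
\end{equation}

\vskip0.12in

For computations near $g_0$ we use the Penrose transform, in the following form (cf. \cite{GN2022,N2023}). Write $\varphi(x)=(1+|x|^2)^{-\nu}\sum_{\ell\geq0}F_\ell(\omega)$, where $\omega\in\mathbb S^d$ is the inverse stereographic image of $x$ and $F_\ell$ is a spherical harmonic of degree $\ell$. On the cylinder $\mathcal C=(\bbr/2\pi\mathbb Z)\times\mathbb S^d$, let
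\[
u_f(T,\omega)=\sum_{\ell\geq0}e^{i\ell T}F_\ell(\omega).
\]
Then $\|\varphi\|^2_{\dot H^{1/2}}\doteq\sum_\ell(\ell+\nu)\int_{\mathbb S^d}|F_\ell|^2$ and $\|S\varphi\|_{L^q}^q\doteq\int_{\mathcal C}|u_f|^q$. The function $g_0$ corresponds to a multiple of $(1+|x|^2)^{-\nu}$. We equip $\mathbb S^d$ and $\mathcal C$ with their uniform probability measures and rescale the map $f\mapsto u_f$ so that $u_{g_0}=1$. Then
\begin{equation}\label{pen}
\|f\|^2=\sum_{\ell\geq0}\Big(1+\frac\ell\nu\Big)\int_{\mathbb S^d}|F_\ell|^2,\qquad\Lambda_m(f)=\int_{\mathcal C}|u_f|^{2m}.
\end{equation}
The tangent space of $\mathcal Z$ at $\varphi_0=(1+|x|^2)^{-\nu}$ is the complex span of $\varphi_0$, $\sqrt{-\Delta}\varphi_0\doteq(1+|x|^2)^{-\nu-1}$ and $\partial_j\varphi_0$, $1\leq j\leq d$. Hence the tangent space $\mathcal T$ of $\mathcal Y$ at $g_0$ corresponds exactly to the degrees $\ell\in\{0,1\}$.

Finally, we record the only consequence of the profile decomposition of Ramos \cite{R2012} that we need. It is used only for part $(ii)$ of Theorem~\ref{thmmain}.

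\begin{lemma}[\cite{R2012}]\label{lemR}
Let $\{f_n\}$ be bounded in $\mathcal H$, with $\liminf_n\Lambda_m(f_n)>0$. Then, after passing to a subsequence and applying a symmetry to each $f_n$, we have $f_n\rightharpoonup f$ for some $f\neq0$.
\end{lemma}

\section{Spectral gap inequalities}
We need two spectral gap inequalities. The first concerns rotations of $k+1$ variables and will give the global lower bound. We regard $G_k\times G_1$ as the group of block diagonal matrices in $G_{k+1}$, and we denote by $\sigma$ the operator that exchanges the variables $z_k$ and $z_{k+1}$.

\begin{proposition}\label{propgap}
Let $k\geq2$, and let $\Theta\in L^2(\bbf^{2\times(k+1)})$ be invariant under $G_k\times G_1$. Then
\begin{equation}\label{gap}
\langle\Theta,\sigma\Theta\rangle\leq\kappa_k\|\Theta\|^2+(1-\kappa_k)\|P_{k+1}\Theta\|^2,\qquad\kappa_k=\frac{m}{k(k+m-1)}.
\end{equation}
\end{proposition}
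\begin{proof}
The quotient $G_{k+1}/(G_k\times G_1)$ is the projective space $\bbf P^k$. We recall its harmonic analysis (cf. \cite[Chapter~V]{H1984}). The irreducible representations of $G_{k+1}$ with a nonzero $G_k\times G_1$-fixed vector are indexed by $\ell=0,1,2,\dots$, and $\ell=0$ is the trivial one. They are the spaces of spherical harmonics of degree $2\ell$ for $\bbf=\bbr$, and of bidegree $(\ell,\ell)$ for $\bbf=\bbc$. In each of them the fixed vector $e$ is unique up to a scalar, and
\[
\langle e,Ue\rangle=p_\ell(|U_{k+1,k+1}|^2)\|e\|^2,\qquad p_\ell(s)=\frac{P_\ell^{(k\nu-1,\nu-1)}(2s-1)}{P_\ell^{(k\nu-1,\nu-1)}(1)},
\]
where $P_\ell^{(\alpha,\beta)}$ is the Jacobi polynomial.

The operator $\sigma$ is the action of a permutation matrix $U\in G_{k+1}$ with $U_{k+1,k+1}=0$. From the values of the Jacobi polynomials at $\pm1$,
\[
p_\ell(0)=(-1)^\ell\prod_{j=0}^{\ell-1}\frac{\nu+j}{k\nu+j}.
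\]
These numbers alternate in sign and decrease in modulus. Therefore
\[
\max_{\ell\geq1}p_\ell(0)=p_2(0)=\frac{\nu+1}{k(k\nu+1)}=\kappa_k.
\]

Now split $L^2(\bbf^{2\times(k+1)})$ into an orthogonal sum of irreducible representations of $G_{k+1}$. Every component of $\Theta$ is fixed by $G_k\times G_1$. Let $\Theta_\ell$ be the sum of the components of type $\ell$, so that $\Theta_0=P_{k+1}\Theta$. Then
\[
\langle\Theta,\sigma\Theta\rangle=\sum_{\ell\geq0}p_\ell(0)\|\Theta_\ell\|^2\leq\|\Theta_0\|^2+\kappa_k\big(\|\Theta\|^2-\|\Theta_0\|^2\big),
\]
which is \eqref{gap}.
\end{proof}

The second inequality is the local one of \cite{GN2022,N2023}. We include its short proof in our normalization.

\begin{proposition}\label{proploc}
Let $f_n\in\mathcal H\backslash\mathcal Y$ satisfy $\|f_n\|=1$ and $\dist(f_n,\mathcal Y)\to0$. Then $\liminf_n\mathcal E(f_n)\geq\lambda_*$.
\end{proposition}
\begin{proof}
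By Lemma~\ref{lemY}, $f_n$ has a nearest point in $\mathcal Y$, whose norm tends to $1$. The quotient $\mathcal E$ is invariant under symmetries and scalar multiplications. So we may replace $f_n$ by $g_0+\rho_n$, where $g_0$ is a nearest point, $\rho_n\in\mathcal T^\perp$ and $\rho_n\to0$.

Let $u=u_{\rho_n}$. It contains only degrees $\ell\geq2$, so by \eqref{pen},
\[
m\int_{\mathcal C}|u|^2\leq\frac{m\nu}{\nu+2}\|\rho_n\|^2=(1-\lambda_*)\|\rho_n\|^2.
\]
Integration in $T$ gives $\int_{\mathcal C}u=\int_{\mathcal C}u^2=0$, and we have $\|u\|_{L^{2m}(\mathcal C)}\leq\|\rho_n\|$. Expanding $|(1+u)^m|^2$, we find
\[
\Lambda_m(g_0+\rho_n)^{\frac1m}=1+m\int_{\mathcal C}|u|^2+\mathcal O(\|\rho_n\|^3).
\]
Hence $\mathcal E(g_0+\rho_n)\geq\lambda_*+\mathcal O(\|\rho_n\|)$.
\end{proof}

\section{Energy estimates of $c_{BE}$}
We begin with the monotonicity formula, which bounds $c_{BE}$ from below.

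\begin{proposition}\label{proplow}
Let $f\in\mathcal H$ with $\|f\|=1$, and put
\[
r_k=\frac{\Lambda_{k+1}(f)}{\Lambda_k(f)},\qquad\theta_k=\frac{k}{k+m}.
\]
Then $\frac{1-r_k}{\theta_k}$ is nonincreasing in $k\geq1$ and converges to $\dist^2(f,\mathcal Y)$. In particular,
\begin{equation}\label{prod}
\Lambda_m(f)\leq\prod_{k=1}^{m-1}\big(1-\theta_k\dist^2(f,\mathcal Y)\big).
\end{equation}
Moreover, $c_{BE}\geq\frac{13}{60}$ for $d=2$ and $c_{BE}\geq\frac16$ for $d=3$.
\end{proposition}
\begin{proof}
Write $V_k=P_kf^{\otimes k}$ and $\Lambda_k=\|V_k\|^2$. Then $V_1=f$, and $\Lambda_k>0$ by \eqref{between} and Lemma~\ref{lemY}. Since $G_k$ is a subgroup of $G_{k+1}$,
\begin{equation}\label{tower}
P_{k+1}(V_k\otimes f)=V_{k+1},\qquad k\geq1.
\end{equation}
In particular $0<r_k\leq1$.

Let $k\geq2$. The function $\Theta=V_k\otimes f$ is invariant under $G_k\times G_1$. By Proposition~\ref{propgap} and \eqref{tower},
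\begin{equation}\label{up}
\langle\Theta,\sigma\Theta\rangle\leq\kappa_k\Lambda_k+(1-\kappa_k)\Lambda_{k+1}.
\end{equation}
On the other hand, the left side is a square. Indeed, write $Z'=(z_1,\dots,z_{k-1})$ and $h(Z')=\int V_k(Z',z)\overline{f(z)}dz$. Then
\[
\langle\Theta,\sigma\Theta\rangle=\iiint V_k(Z',z)f(w)\overline{V_k(Z',w)f(z)}\,dz\,dw\,dZ'=\|h\|^2.
\]
Using \eqref{tower} with $k-1$ in place of $k$, we have
\[
\langle h,V_{k-1}\rangle=\langle V_k,V_{k-1}\otimes f\rangle=\langle V_k,P_k(V_{k-1}\otimes f)\rangle=\Lambda_k.
\]
The Cauchy-Schwarz inequality now gives
\begin{equation}\label{down}
\langle\Theta,\sigma\Theta\rangle\geq\frac{\Lambda_k^2}{\Lambda_{k-1}}.
\end{equation}
We combine \eqref{up} with \eqref{down} and divide by $\Lambda_k$. The result is $r_{k-1}\leq\kappa_k+(1-\kappa_k)r_k$, that is,
\[
1-r_{k-1}\geq(1-\kappa_k)(1-r_k).
\]
The monotonicity follows, because
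\[
1-\kappa_k=\frac{(k-1)(k+m)}{k(k+m-1)}=\frac{\theta_{k-1}}{\theta_k}.
\]

Let $L\geq0$ be the limit of $\frac{1-r_k}{\theta_k}$. As $\theta_k\to1$, we have $r_k\to1-L$, and hence
\[
\Lambda_k^{\frac1k}=(r_1\cdots r_{k-1})^{\frac1k}\to1-L.
\]
By Lemma~\ref{lemL} and \eqref{dist}, $L=1-\mathbb M(f)=\dist^2(f,\mathcal Y)$. Thus $r_k\leq1-\theta_kL$ for all $k\geq1$, and multiplying these inequalities for $1\leq k\leq m-1$ gives \eqref{prod}.

Finally, we apply the arithmetic-geometric mean inequality to the $m-1$ factors in \eqref{prod} and one more factor equal to $1$. This gives
\[
1-\Lambda_m^{\frac1m}\geq\frac Lm\sum_{k=1}^{m-1}\theta_k.
\]
The coefficient of $L$ is $\frac13(\frac14+\frac25)=\frac{13}{60}$ for $m=3$, and $\frac12\cdot\frac13=\frac16$ for $m=2$.
\end{proof}

Next we show that $c_{BE}$ lies strictly below the local constant of Proposition~\ref{proploc}.

\begin{proposition}\label{propup}
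We have $c_{BE}<\lambda_*$.
\end{proposition}
\begin{proof}
We first check that
\begin{equation}\label{tube}
\dist(g_0+\rho,\mathcal Y)=\|\rho\|\quad\text{for all sufficiently small }\rho\in\mathcal T^\perp.
\end{equation}
A nearest point $g\in\mathcal Y$ of $g_0+\rho$ satisfies $\|g-g_0\|\leq2\|\rho\|$. The parametrization $(c,A)\mapsto ce^{-z^*Az}$ is an injective smooth immersion for $c\neq0$, and the proof of Lemma~\ref{lemY} shows that its inverse is continuous. So the component of $g-g_0$ in $\mathcal T^\perp$ has norm at most $C\|g-g_0\|^2$. It follows that
\[
\|g_0+\rho-g\|^2\geq\|\rho\|^2+(1-2C\|\rho\|)\|g-g_0\|^2\geq\|\rho\|^2,
\]
which proves \eqref{tube}.

Let $H_2$ be a real spherical harmonic of degree $2$ with $\int_{\mathbb S^d}H_2^2=1$, and let $H_4$ be the component of degree $4$ of $H_2^2$. For $\beta\in\bbr$ and small $\ve>0$, define $\rho\in\mathcal T^\perp$ by
\[
u_\rho=\ve e^{2iT}H_2+\beta\ve^2e^{4iT}H_4.
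\]
The function $(1+u_\rho)^m$ is a polynomial in $\ve e^{2iT}$. Its first three coefficients are $1$, $mH_2$ and $m(\frac{m-1}2H_2^2+\beta H_4)$. By \eqref{pen} and orthogonality in $T$,
\[
\Lambda_m(g_0+\rho)=1+m^2\ve^2+m^2\ve^4\int_{\mathbb S^d}\Big(\frac{m-1}2H_2^2+\beta H_4\Big)^2+\mathcal O(\ve^6).
\]
Taking the $m$-th root,
\[
\Lambda_m(g_0+\rho)^{\frac1m}=1+m\ve^2+m\ve^4\bigg(\int_{\mathbb S^d}\Big(\frac{m-1}2H_2^2+\beta H_4\Big)^2-\frac{m(m-1)}2\bigg)+\mathcal O(\ve^6).
\]
Since $1-\lambda_*=\frac{m\nu}{\nu+2}$, \eqref{pen} also gives
\[
(1-\lambda_*)\|\rho\|^2=m\ve^2+m\ve^4\beta^2\,\frac{\nu+4}{\nu+2}\int_{\mathbb S^d}H_4^2.
\]
By \eqref{tube} and $\int_{\mathbb S^d}H_2^2H_4=\int_{\mathbb S^d}H_4^2$, we arrive at
\begin{equation}\label{four}
\big(\mathcal E(g_0+\rho)-\lambda_*\big)\|\rho\|^2=m\Gamma(\beta)\ve^4+\mathcal O(\ve^6),
\end{equation}
where
\[
\Gamma(\beta)=\Big(\frac{2\beta^2}{\nu+2}-(m-1)\beta\Big)\int_{\mathbb S^d}H_4^2-\frac{(m-1)^2}4\int_{\mathbb S^d}H_2^4+\frac{m(m-1)}2.
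\]

We take $H_2$ zonal and denote the polar angle by $\vartheta$. For $d=3$, the zonal harmonics $\chi_\ell=\frac{\sin(\ell+1)\vartheta}{\sin\vartheta}$ are orthonormal and satisfy $\chi_2^2=1+\chi_2+\chi_4$. With $H_2=\chi_2$ we get $\int H_4^2=1$ and $\int H_2^4=3$. Hence
\[
\Gamma(\beta)=\frac23\beta^2-\beta+\frac14,\qquad\Gamma\Big(\frac34\Big)=-\frac18.
\]
For $d=2$, let $L_\ell$ be the Legendre polynomial of degree $\ell$ evaluated at $\cos\vartheta$, so that $\int L_\ell^2=\frac1{2\ell+1}$. With $H_2=\sqrt5L_2$ we have $H_2^2=1+\frac{10}7L_2+\frac{18}7L_4$. Thus $\int H_4^2=\frac{36}{49}$ and $\int H_2^4=\frac{15}7$. Hence
\[
\Gamma(\beta)=\frac{36}{49}\Big(\frac45\beta^2-2\beta\Big)+\frac67,\qquad\Gamma\Big(\frac54\Big)=-\frac3{49}.
\]
In both dimensions, \eqref{four} shows that $\mathcal E(g_0+\rho)<\lambda_*$ for the indicated $\beta$ and small $\ve>0$.
\end{proof}

\section{Proof of main results}
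The compactness argument below is due to K\"onig \cite{K2023}. We use it in the form given by Wei and Wu \cite[Section~5]{WW2024}, which requires only a lower bound for $\mathbb M$ along the sequence.

\vskip0.12in

\noindent\textbf{Proof of Theorem~\ref{thmmain}:}
Part $(i)$ follows from Propositions~\ref{proplow} and \ref{propup}. For part $(ii)$, let
\[
J(f)=(1-c_{BE})\|f\|^2+c_{BE}\mathbb M(f)-\Lambda_m(f)^{\frac1m}.
\]
By \eqref{var2}, $J\geq0$ on $\mathcal H$. Let $\{f_n\}$ be a minimizing sequence of \eqref{var2} with $\|f_n\|=1$. Then
\[
J(f_n)=(\mathcal E(f_n)-c_{BE})\dist^2(f_n,\mathcal Y)\to0,
\]
and so $\Lambda_m(f_n)^{\frac1m}\geq1-c_{BE}+o_n(1)$. By Lemma~\ref{lemR} we may assume that
\[
f_n=f+h_n,\qquad f\neq0,\qquad h_n\rightharpoonup0\text{ in }\mathcal H.
\]
The rest of the proof has three steps, in which we pass to subsequences freely.

{\bf Step 1.}\quad We show that
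\begin{align}
\Lambda_m(f_n)&=\Lambda_m(f)+\Lambda_m(h_n)+o_n(1),\label{split1}\\
\mathbb M(f_n)&\geq\max\{\mathbb M(f),\mathbb M(h_n)\}+o_n(1).\label{split2}
\end{align}

Let $\psi_n\in\dot H^{1/2}(\bbr^d)$ correspond to $h_n$, and let $R>0$. The part of $S\psi_n$ with frequencies $|\xi|\leq R$ is bounded uniformly in $n$ and tends to $0$ pointwise, since $|\xi|^{-1}$ is locally integrable. The remaining part has $L^2(\bbr^d)$ norm $\lesssim R^{-\frac12}$ at every time. Thus $S\psi_n\to0$ in $L^2_{loc}(\bbr^{1+d})$, and almost everywhere along a subsequence. Now \eqref{split1} follows from Lemma~\ref{lemL} and the Brezis-Lieb lemma \cite{BL1983}.

Testing $f_n$ with a Gaussian that attains $\mathbb M(f)$ gives $\mathbb M(f_n)\geq\mathbb M(f)+o_n(1)$. Next, let $\gamma_n\in\mathcal Y_1$ attain $\mathbb M(h_n)$, and apply Lemma~\ref{lemY} to $\{\gamma_n\}$. If $\gamma_n$ converges strongly, then $\mathbb M(h_n)\to0$. If $\gamma_n\rightharpoonup0$, then $\mathbb M(f_n)\geq|\langle f+h_n,\gamma_n\rangle|^2=\mathbb M(h_n)+o_n(1)$. In either case \eqref{split2} holds.

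{\bf Step 2.}\quad We show that $h_n\to0$ strongly in $\mathcal H$.

For each $n$, write $\{a_n,b_n\}=\{f,h_n\}$ with $\Lambda_m(b_n)\leq\Lambda_m(a_n)$. By convexity in $y$,
\[
(x^m+y^m)^{\frac1m}\leq x+(2^{\frac1m}-1)y\qquad\text{for }0\leq y\leq x.
\]
Hence \eqref{split1} and \eqref{between} give
\[
\Lambda_m(f_n)^{\frac1m}\leq\Lambda_m(a_n)^{\frac1m}+(2^{\frac1m}-1)\|b_n\|^2+o_n(1).
\]
We also have $\|f_n\|^2=\|a_n\|^2+\|b_n\|^2+o_n(1)$, and $\mathbb M(f_n)\geq\mathbb M(a_n)+o_n(1)$ by \eqref{split2}. Therefore
\[
o_n(1)=J(f_n)\geq J(a_n)+\big(2-2^{\frac1m}-c_{BE}\big)\|b_n\|^2+o_n(1).
\]
Here $J(a_n)\geq0$ and $c_{BE}<\lambda_*<\frac12<2-2^{\frac1m}$, so $b_n\to0$. Since $f\neq0$, it follows that $b_n=h_n$ for large $n$.

{\bf Step 3.}\quad We show that $f$ is a minimizer.

By Step~2, $f_n\to f$ in $\mathcal H$. If $f$ belonged to $\mathcal Y$, Proposition~\ref{proploc} would give $c_{BE}\geq\lambda_*$, contrary to Proposition~\ref{propup}. So $f\notin\mathcal Y$, and $\dist(f,\mathcal Y)>0$ by Lemma~\ref{lemY}. Then $\mathcal E$ is continuous at $f$, and $\mathcal E(f)=c_{BE}$.
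\hfill$\Box$

\vskip0.12in

\noindent\textbf{Proof of Corollary~\ref{cor}:}
The map $\varphi\mapsto\mathbf v=(\re\varphi,-\sqrt{-\Delta}\im\varphi)$ is a real-linear isometry from $\dot H^{1/2}(\bbr^3)$ onto the space of real data. It sends $\mathcal Z$ to $\mathcal Z_\bbr$, and $v=\re w$ with $w=S\varphi$. As observed in \cite{F2007}, the space-time Fourier transforms of the $L^2$ functions $w^2$, $|w|^2$ and $\overline w^2$ are supported in $\{\tau\geq|\xi|\}$, $\{|\tau|\leq|\xi|\}$ and $\{\tau\leq-|\xi|\}$, respectively. These three functions are thus mutually orthogonal. From $4v^2=w^2+2|w|^2+\overline w^2$ we get $\|v\|_{L^4}^4=\frac38\|w\|_{L^4}^4$, and therefore
\[
\Big(\frac{16\pi}3\Big)^{\frac12}\|v\|^2_{L^4(\bbr^{1+3})}=C_3^{-1}\|S\varphi\|^2_{L^4(\bbr^{1+3})}.
\]
So the stability quotient of $\mathbf v$ equals that of $\varphi$ in \eqref{var}, and Theorem~\ref{thmmain} applies.
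\hfill$\Box$

\section{Appendix: The Schr\"odinger equation on the line}
Here we prove Theorem~\ref{thmS}. Let $f$ be the unitary Fourier transform of $\psi$, and assume that $\|f\|=1$. The Fourier transform preserves $\mathcal G$, so
\[
\dist^2(\psi,\mathcal G)=1-\mathbb M(f),\qquad\mathbb M(f)=\sup\{|\langle f,g\rangle|^2\mid g\in\mathcal G,\ \|g\|=1\}>0.
\]
In this appendix $G_k$ denotes the group of orthogonal $k\times k$ matrices that fix $(1,\dots,1)$. It acts on $L^2(\bbr^k)$, and we define $P_k$ and $\Lambda_k$ as before. For $g\in\mathcal G$ the function $g^{\otimes k}$ is $G_k$-invariant, so \eqref{between} holds. The only nontrivial element of $G_2$ exchanges the two variables, so $\Lambda_2(f)=1$. We need the analogues of Lemma~\ref{lemL} and Proposition~\ref{propgap}.

\vskip0.12in

The orbits of $G_k$ are the level sets of $s=\sum_jx_j$ and $\varrho=\sum_jx_j^2-\frac{s^2}k$. The image of the Lebesgue measure in these variables is a multiple of $\varrho^{\frac{k-3}2}dsd\varrho$. Writing $P_kf^{\otimes k}=\phi_k(s,\varrho)$, we have
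\[
\Lambda_k(f)\doteq\iint|\phi_k|^2\varrho^{\frac{k-3}2}dsd\varrho.
\]
Let $\Phi(\alpha,\beta,b,y)=\int_\bbr f(x)e^{i\alpha x+i\beta x^2-y(x-b)^2}dx$. Note that $\sum_j(x_j-b)^2=\varrho+k(\frac sk-b)^2$ and that $(s,\varrho)\mapsto(s,\varrho+\frac{s^2}k)$ preserves area. Plancherel's theorem then gives
\[
\iint|\Phi|^{2k}d\alpha d\beta\doteq\iint|\phi_k|^2\varrho^{k-3}e^{-2y\varrho-2yk(\frac sk-b)^2}dsd\varrho.
\]
For $k=3$ and $y=0$ this is the formula of \cite{HZ2006}. Evaluating the constant on a Gaussian, it reads
\[
3^{\frac16}\|e^{it\partial_x^2/2}\psi\|_{L^6}^2=\Lambda_3(f)^{\frac13}.
\]
For $y>0$, put $Q_f=(\frac{2y}\pi)^{\frac12}|\Phi|^2$, so that $\sup Q_f=\mathbb M(f)$. If $k\geq4$, integrating first in $b\in\bbr$ and then in $y>0$ yields
\[
\int Q_f^k\,y^{-2}d\alpha\,d\beta\,db\,dy\doteq\iint|\phi_k|^2\varrho^{k-3}\Big(\int_0^\infty y^{\frac{k-5}2}e^{-2y\varrho}dy\Big)dsd\varrho\doteq\Lambda_k(f).
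\]
This is the analogue of \eqref{berg}, and it implies $\Lambda_k(f)^{\frac1k}\to\mathbb M(f)$ as in Lemma~\ref{lemL}.

\vskip0.12in

Now let $k\geq3$. The group $G_{k+1}$ is the orthogonal group of the $k$-dimensional space $(1,\dots,1)^\perp\subset\bbr^{k+1}$. Its subgroup $G_k$, acting on the first $k$ variables, is the stabilizer of the normalized projection of the last basis vector. The exchange $\sigma$ of the last two variables sends this unit vector to one whose inner product with it is $t=-\frac1k$. The proof of Proposition~\ref{propgap}, with $\mathbb S^{k-1}$ in place of $\bbf P^k$, therefore gives \eqref{gap} for all $G_k$-invariant $\Theta\in L^2(\bbr^{k+1})$, now with
\[
\kappa_k=\sup_{\ell\geq1}p_\ell.
\]
Here $p_\ell$ is the value at $t$ of the Gegenbauer polynomial of degree $\ell$ for $\mathbb S^{k-1}$, normalized to equal $1$ at $1$. These values are determined by $p_0=1$, $p_1=t$ and
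\begin{equation}\label{rec}
p_{\ell+1}-tp_\ell=-\frac{\ell}{\ell+k-2}(p_{\ell-1}-tp_\ell).
\end{equation}
In particular,
\[
p_1=p_2=-\frac1k,\qquad p_3=\frac{3k+2}{k^3},\qquad p_4=\frac{3k^2-6k-8}{k^4},
\]
and $p_5-tp_4=-4(k+1)(3k-4)k^{-5}$.

We claim that $\kappa_k=p_3$. Let $E_\ell=p_\ell^2-2tp_\ell p_{\ell-1}+p_{\ell-1}^2$. By \eqref{rec},
\[
E_{\ell+1}=(1-t^2)p_\ell^2+(p_{\ell+1}-tp_\ell)^2\leq(1-t^2)p_\ell^2+(p_{\ell-1}-tp_\ell)^2=E_\ell.
\]
Thus $(1-t^2)p_\ell^2\leq E_{\ell+1}\leq E_5$ for all $\ell\geq4$. From the values above,
\[
(1-t^2)p_3^2-E_5=\frac{16(k+1)^2(k-2)(3k^2-8k+6)}{k^{10}}>0.
\]
Hence $|p_\ell|<p_3$ for $\ell\geq4$, and the claim follows.

Consequently,
\[
1-\kappa_k=\frac{(k-2)(k+1)^2}{k^3}=\frac{\theta_{k-1}}{\theta_k},\qquad\text{where now }\theta_k=\frac{k(k-1)}{(k+1)^2}.
\]
The relations \eqref{tower}--\eqref{down} hold for $k\geq3$ with the same proofs. As in Proposition~\ref{proplow}, the sequence $\frac{1-r_k}{\theta_k}$ is nonincreasing for $k\geq2$ and converges to $1-\mathbb M(f)$. Since $r_2=\Lambda_3(f)$ and $\theta_2=\frac29$, we conclude that
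\[
1-\Lambda_3(f)^{\frac13}\geq\frac{1-\Lambda_3(f)}3\geq\frac2{27}\dist^2(\psi,\mathcal G).
\]
This proves Theorem~\ref{thmS}.

\begin{thebibliography}{99}
\bibitem{BE1991}
G. Bianchi, H. Egnell, A note on the Sobolev inequality. {\it J. Funct. Anal.,} {\bf100} (1991), 18--24.

\bibitem{BL1983}
H. Brezis, E. Lieb, A relation between pointwise convergence of functions and convergence of functionals. {\it Proc. Amer. Math. Soc.,} {\bf88} (1983), 486--490.

\bibitem{BL1985}
H. Brezis, E. Lieb, Sobolev inequalities with remainder terms. {\it J. Funct. Anal.,} {\bf62} (1985), 73--86.

\bibitem{CCL2003}
E. A. Carlen, M. C. Carvalho, M. Loss, Determination of the spectral gap for Kac's master equation and related stochastic evolution. {\it Acta Math.,} {\bf191} (2003), 1--54.

\bibitem{CKMR2007}
M. Christandl, R. K\"onig, G. Mitchison, R. Renner, One-and-a-half quantum de Finetti theorems. {\it Comm. Math. Phys.,} {\bf273} (2007), 473--498.

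\bibitem{DY2025}
B. Di, D. Yan, Stability for Strichartz inequalities: existence of minimizers. Preprint, arXiv:2512.07174.

\bibitem{DEFFL2025}
J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank, M. Loss, Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence. {\it Camb. J. Math.,} {\bf13} (2025), 359--430.

\bibitem{FK1994}
J. Faraut, A. Kor\'anyi, Analysis on Symmetric Cones. Oxford University Press, 1994.

\bibitem{F2007}
D. Foschi, Maximizers for the Strichartz inequality. {\it J. Eur. Math. Soc.,} {\bf9} (2007), 739--774.

\bibitem{Fr2022}
R. L. Frank, Degenerate stability of some Sobolev inequalities. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire,} {\bf39} (2022), 1459--1484.

\bibitem{GN2022}
F. Gon\c{c}alves, G. Negro, Local maximizers of adjoint Fourier restriction estimates for the paraboloid, cone and sphere. {\it Anal. PDE,} {\bf15} (2022), 1097--1130.

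\bibitem{GNO2026}
F. Gon\c{c}alves, G. Negro, D. Oliveira e Silva, Gaussians do not always maximize mixed-norm Strichartz inequalities for the Schr\"odinger equation. Preprint, arXiv:2609.11644.

\bibitem{H1984}
S. Helgason, Groups and Geometric Analysis. Academic Press, 1984.

\bibitem{HZ2006}
D. Hundertmark, V. Zharnitsky, On sharp Strichartz inequalities in low dimensions. {\it Int. Math. Res. Not.,} (2006), Art. ID 34080.

\bibitem{K2023}
T. K\"onig, Stability for the Sobolev inequality: existence of a minimizer. arXiv:2211.14185.

\bibitem{K2024}
T. K\"onig, An exceptional property of the one-dimensional Bianchi-Egnell inequality. {\it Calc. Var.,} {\bf63} (2024).

\bibitem{N2023}
G. Negro, A sharpened Strichartz inequality for the wave equation. {\it Ann. Sci. \'Ec. Norm. Sup\'er.,} {\bf56} (2023), 1685--1708.

\bibitem{NOT2023}
G. Negro, D. Oliveira e Silva, C. Thiele, When does $e^{-|\tau|}$ maximize Fourier extension for a conic section? In: Harmonic Analysis and Convexity, De Gruyter, 2023.

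\bibitem{R2012}
J. Ramos, A refinement of the Strichartz inequality for the wave equation with applications. {\it Adv. Math.,} {\bf230} (2012), 649--698.

\bibitem{S1977}
R. S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations. {\it Duke Math. J.,} {\bf44} (1977), 705--714.

\bibitem{WW2024}
J. Wei, Y. Wu, Stability of the Caffarelli-Kohn-Nirenberg inequality: the existence of minimizers. {\it Math. Z.,} {\bf308} (2024).
\end{thebibliography}
\end{document}
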